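\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{remark}{\bf Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cp}{\mathcal{C}_{\rm perf}}

\begin{document}

\title{Broadcast Erasure Channels with Three or More Users Need Perfect Feedback from Every Receiver}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $K$-user broadcast packet erasure channel is studied when the transmitter learns the past erasures imperfectly, because acknowledgments are missing, intermittent or noisy. For two users with independent erasures, it is known that one receiver can stay silent without any loss of capacity. It is shown here that this property never extends to $K\ge 3$ users. If the erasures are independent and each receiver reports over its own memoryless link, then the perfect-feedback capacity region is attained if and only if the feedback of every receiver is perfect. This holds for all erasure probabilities in $(0,1)$ and all packet lengths. The proof rests on a new outer bound, valid for arbitrary memoryless state feedback, that strengthens the permutation bound. When some receivers report perfectly and the rest are silent and statistically identical, a matching scheme determines the whole capacity region up to an error of third order in the erasure probabilities.
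\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} capacity region of the two-user broadcast packet erasure channel was found in \cite{GT} under the assumption that both receivers acknowledge every packet without error. For $K$ users, \cite{Wang,GGT} derived an outer bound with one inequality for each ordering of the users, by the degraded-channel argument of \cite{OL,EG}. They showed that, for sufficiently long packets, this \emph{permutation bound} is the capacity region when $K=3$ and when the channel is symmetric. Without feedback, in contrast, the capacity region shrinks to that of time sharing (see \cite{GGT}).

Since acknowledgments are costly and can be lost, it is natural to ask how many of them are needed. Lin, Wang and Vahid \cite{LWV} gave a striking answer for two users with independent erasures: feedback from one receiver achieves the same region as feedback from both. Intermittent feedback links, again for two users, were studied in \cite{VLW}. To our knowledge, it has not been known whether a receiver can be excused from reporting when there are three or more users. The permutation bound cannot decide this, since it does not change when a single receiver falls silent.

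The two-user result can be understood as follows. A packet missed by the reporting receiver is repeated until it is acknowledged. On top of each repetition, the transmitter adds data for the silent receiver that the reporting receiver has overheard. The silent receiver spends at most one equation on the repeated packet, whichever copies it catches, so the transmitter need not know which ones they are. With three users, however, an optimal scheme combines packets missed by different receivers. The silent receiver has overheard these packets in different slots, and hence independently of one another.

In this paper, we show that this obstacle cannot be overcome by any code, linear or not. We first derive an outer bound for an arbitrary memoryless feedback signal. It is obtained by introducing a continuum of virtual receivers, each of which has a reception probability that depends on the feedback symbol. The entropy observed by such a receiver is concave along every direction in which these probabilities move together, and Jensen's inequality then gives constraints that the permutation bound misses. Using them, we prove that for $K\geq3$ any imperfection in the report of any one receiver strictly shrinks the capacity region.

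We then measure the loss. For channels with reporting and silent receivers, we give a two-phase scheme that meets the new bound up to third-order terms in the erasure probabilities. For example, let all erasure probabilities equal $\delta$. The time needed to deliver one packet to each user, amortized over a long block, is $K+\delta+2\delta^2+O(\delta^3)$ with perfect feedback. It is $K+\delta+K\delta^2+O(\delta^3)$ when one receiver is silent.

Several ingredients come from earlier work. The chain-rule step in our converse is the statistical equivalence argument of \cite{VV}, whose counterpart for erasures is the entropy leakage lemma of \cite{VMA}. Improved two-user bounds that account for unreported states appear in \cite{VLW}. Concavity of the multilinear extension of a submodular function along nonnegative directions is a standard fact \cite{CCPV}. The closest converse we know is that of \cite{KMA}, where an entropy inequality for erasures shows that a sender's ignorance of the side information reduces the capacity of three-user index coding. In that problem the side information is fixed in advance, whereas here it is created by an adaptive code.

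Section \ref{sec:model} gives the model and the results. Sections \ref{sec:p1}--\ref{sec:p3} prove them, and Section \ref{sec:concl} concludes.

\section{Channel Model and Main Results}\label{sec:model}

\subsection{The Broadcast Erasure Channel with Imperfect Feedback}

In slot $t$, the transmitter sends a packet $X(t)\in\mathbb{F}_2^{\ell}$, where $\ell\ge1$ is arbitrary. The channel state is $S(t)=(S_1(t),\dots,S_K(t))\in\{0,1\}^K$. Receiver $i$ observes $Y_i(t)=X(t)$ if $S_i(t)=1$, and an erasure symbol otherwise. At the end of the slot, the transmitter observes a feedback symbol $F(t)$ from a finite set $\mathcal{F}$. The pairs $(S(t),F(t))$ are i.i.d.\ copies of a pair $(S,F)$, and every element of $\mathcal F$ has positive probability. We write
\[
q_i=1-\delta_i=\Pr(S_i=1)\in(0,1),\qquad q_A=\Pr(S_i=1\text{ for some }i\in A),
\]
and abbreviate $q_{\{1,3\}}$ as $q_{13}$, and so on.

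The messages $W_1,\dots,W_K$ are uniform, mutually independent, and independent of the states and the feedback. In a code of length $n$, the packet $X(t)$ is a function of the messages and $F(1),\dots,F(t-1)$. Receiver $i$ decodes $W_i$ from $Y_i^n$ and $F^n$. Thus the receivers know whatever has been fed back, as in \cite{LWV}. Rates and entropies are measured in packets, i.e., with logarithms to the base $2^\ell$.

The capacity region $\mathcal{C}$ is the closure of the set of rate tuples $R=(R_1,\dots,R_K)$ that are achievable with vanishing error probability. The region for $F=S$ is denoted by $\Cp$. We always have $\mathcal{C}\subseteq\Cp$, since $F$ can be generated from $S$ and a noise sequence, which can then be fixed. The region $\mathcal C$ is equivalently described by the delivery time
\[
T(R)=\inf\{T>0: R/T\in\mathcal{C}\}.
\]

We say that the feedback is \emph{separate} if $F=(V,F_1,\dots,F_K)$, where $V$ is independent of $S$ and
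\[
P(f_1,\dots,f_K\mid v,s)=\prod_{i=1}^K P(f_i\mid v,s_i).
\]
This covers silent receivers ($F_i$ constant) and acknowledgments that are lost or corrupted. Through $V$, it also covers correlated link failures and receivers that take turns at random to report.

A \emph{profile} is a function $c:\mathcal{F}\to[0,1]$. We let $\av{c}=\E[c(F)]$ and denote the pointwise maximum by $\vee$. Two profiles are \emph{comparable} if one is pointwise at least the other. The profile of receiver $i$ is
\[
a_i(f)=\Pr(S_i=1\mid F=f),
\]
so that $\av{a_i}=q_i$. The feedback of receiver $i$ is \emph{perfect} if $a_i$ takes only the values $0$ and $1$.

\subsection{Main Results}

For a rate tuple $R$, a receiver $k$ and a profile $c$, define
\begin{equation}\label{eq:Gamma}
\Gamma_k(c)=\max_{\pi}\ \sum_{m=1}^{K-1}\frac{R_{\pi(m)}}{\av{c\vee a_{\pi(1)}\vee\dots\vee a_{\pi(m)}}},
\end{equation}
where $\pi$ ranges over the orderings of the receivers other than $k$. Our first theorem holds for every joint distribution of $(S,F)$.

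\begin{theorem}\label{thm:outer}
Let $R\in\mathcal{C}$ and $k\in\{1,\dots,K\}$. Let $C$ be a random profile taking finitely many values, each comparable with $a_k$, such that $\E[C(f)]=a_k(f)$ for every $f\in\mathcal F$. Then
\begin{equation}\label{eq:outer}
R_k+\E\big[\av{C}\,\Gamma_k(C)\big]\le q_k .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:p1}.
\end{IEEEproof}

\begin{remark}[Relation to the Permutation Bound]
The maximum of several conditional probabilities is at most the conditional probability of the union. Hence
\begin{equation}\label{eq:union}
\Big\langle \bigvee_{i\in A}a_i\Big\rangle\le q_A .
\end{equation}
The choice $C=a_k$ therefore yields the permutation bound of \cite{Wang,GGT}: for every ordering $\sigma$ of all the receivers,
\begin{equation}\label{eq:perm}
\sum_{m=1}^K\frac{R_{\sigma(m)}}{q_{\{\sigma(1),\dots,\sigma(m)\}}}\le 1 .
\end{equation}
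If the feedback of receiver $k$ is perfect, no other $C$ is admissible. Otherwise, $C$ can be chosen at random, and this is the source of the new inequalities.
\end{remark}

The next theorem says exactly when imperfect feedback is free of cost for three or more users.

\begin{theorem}\label{thm:dich}
Let $K\ge3$, let $S_1,\dots,S_K$ be independent, and let the feedback be separate. Then, for every packet length, the following hold.
\begin{enumerate}
\item[(a)] $\mathcal{C}=\Cp$ if and only if the feedback of every receiver is perfect.
\item[(b)] If $\delta_1=\dots=\delta_K=\delta$ and the feedback of some receiver is not perfect, then the sum capacity is strictly less than $K\big/\sum_{m=1}^K(1-\delta^m)^{-1}$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:p2}.
\end{IEEEproof}

The quantity in (b) is the sum capacity with perfect feedback and sufficiently long packets \cite{Wang,GGT}. The bound of Theorem \ref{thm:outer} does not involve $\ell$, so the losses in (a) and (b) do not vanish as the packets grow. For a silent receiver, the loss can be bounded explicitly.

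\begin{corollary}\label{cor:gap}
Let $K\ge3$, and let the erasures be independent with common probability $\delta$. If one receiver is silent and the others report perfectly, then
\[
T(1,\dots,1)\ \ge\ \sum_{m=1}^K\frac1{1-\delta^m}\;+\;\frac{\delta^2(1-\delta+\delta^2)}{(1+\delta)(1+\delta^2)} .
\]
\end{corollary}
\begin{IEEEproof}
See Section \ref{subsec:cor}.
\end{IEEEproof}

Our last theorem shows that the new bound is tight to second order, throughout the capacity region.

\begin{theorem}\label{thm:second}
Let the erasures be independent, and let $F=(S_1,\dots,S_L)$ with $1\le L<K$. Suppose that the $K-L$ silent receivers have a common erasure probability $\delta_0$, and let $R_0$ be the sum of their rates. Put $\delta=\max_{0\le i\le L}\delta_i$ and assume $\delta\le 1/2$. Then, for every packet length and every $R$ with $\sum_{i=0}^L R_i=1$,
\[
T(R)=1+\max\{\Lambda_0,\Lambda_1,\dots,\Lambda_L\}+O(\delta^3),
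\]
where
\begin{align*}
\Lambda_0&=\delta_0(1+\delta_0)R_0+\delta_0\sum_{i=1}^L\delta_iR_i,\\
\Lambda_m&=\delta_m(1+\delta_m)R_m+\delta_m\max_{0\le i\le L,\ i\ne m}\delta_iR_i,\qquad 1\le m\le L .
\end{align*}
The implied constant depends only on $L$.
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:p3}.
\end{IEEEproof}

\subsection{A Comparison of Perfect and Partial Feedback}

The proof of Theorem \ref{thm:second}, with the silent receiver deleted, also gives the expansion for perfect feedback. In that case every receiver contributes a term of the form $\Lambda_m$. To second order, then, the only effect of silencing one receiver is that \emph{the maximum in its term becomes a sum}. When $K=2$ the sum has a single term and nothing is lost, in agreement with \cite{LWV}. When $K\geq 3$ and the rates and erasure probabilities are equal, $T(1,\dots,1)$ grows by $(K-2)\delta^2+O(\delta^3)$.

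Table \ref{tab} gives values of $T(1,1,1)$ for three users with a common erasure probability. The lower bound is Corollary \ref{cor:gap}, and the upper bound is (\ref{eq:ach}) below.

\begin{table}[h]
\centering
\caption{Delivery Time $T(1,1,1)$ for Three Users}\label{tab}
\begin{tabular}{c|c|c|c}
$\delta$ & Perfect feedback (long packets) & One silent: lower bound & One silent: upper bound\\ \hline
$0.1$ & $3.1222$ & $3.1304$ & $3.1334$\\
$0.2$ & $3.2997$ & $3.3266$ & $3.3500$\\
$0.5$ & $4.4762$ & $4.5761$ & $5.0000$
\end{tabular}
\end{table}

\section{Proof of Theorem \ref{thm:outer}}\label{sec:p1}

The inequality (\ref{eq:outer}) is continuous in $R$, so we may assume that $R$ is achievable. Fix a code of length $n$ from a sequence that achieves $R$. By Fano's inequality, $H(W_i\mid Y_i^n,F^n)\le n\epsilon_n$ for all $i$, where $\epsilon_n\to0$.

\emph{Notation:} Let $U(1),\dots,U(n)$ be i.i.d.\ uniform on $[0,1]$ and independent of everything else. For a profile $c$, define a virtual receiver that observes $Y_{[c]}(t)=X(t)$ if $U(t)\le c(F(t))$, and an erasure otherwise. For a set $B$ of receivers, let $W_B=(W_i)_{i\in B}$ and
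\begin{align*}
h_B(c)&=\frac1n H\big(Y_{[c]}^n\,\big|\,W_B,F^n,U^n\big),\\
g_B(c)&=\frac1n\sum_{t=1}^n H\big(X(t)\,\big|\,Y_{[c]}^{t-1},W_B,F^{t-1},U^{t-1}\big).
\end{align*}
Finally, let $q_{\min}=\min_i q_i$.

We need three lemmas. The first says that all virtual receivers are statistically equivalent in the current slot, apart from their reception probabilities.

\begin{lemma}\label{lem:equiv}
We have $h_B(c)=\av{c}\,g_B(c)$ and $0\le g_B(c)\le1$. Moreover, $g_B(c)\ge g_B(c')$ whenever $c\le c'$.
\end{lemma}
\begin{IEEEproof}
The pairs $(F(s),U(s))$ with $s\ge t$ are independent of $(W_B,X^t,F^{t-1},U^{t-1})$, and the packet in slot $t$ is observed with probability $\av{c}$. Therefore
\[
H\big(Y_{[c]}(t)\,\big|\,Y_{[c]}^{t-1},W_B,F^n,U^n\big)=\av{c}\,H\big(X(t)\,\big|\,Y_{[c]}^{t-1},W_B,F^{t-1},U^{t-1}\big).
\]
Summing over $t$ gives the identity. The bounds on $g_B$ hold because $X(t)$ is a single packet. If $c\le c'$, then $Y_{[c]}^{t-1}$ is a function of $(Y_{[c']}^{t-1},F^{t-1},U^{t-1})$, and the last claim follows since conditioning reduces entropy.
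\end{IEEEproof}

The second lemma uses the decoding requirements.

\begin{lemma}\label{lem:chain}
If $i\notin B$ and $c\ge a_i$, then
\begin{equation}\label{eq:fano}
h_B(c)-h_{B\cup\{i\}}(c)\ge R_i-\epsilon_n .
\end{equation}
Furthermore, for every profile $c$,
\begin{equation}\label{eq:chain}
h_{\{k\}}(c)\ge\av{c}\,\Gamma_k(c)-K\epsilon_n/q_{\min}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Section \ref{subsec:chain}.
\end{IEEEproof}

The third lemma is the step that goes beyond the permutation bound.

\begin{lemma}\label{lem:jensen}
Let $C$ be a random profile taking finitely many values, each comparable with a profile $a$, such that $\E[C]=a$. Then $h_B(a)\ge\E[h_B(C)]$.
\end{lemma}
\begin{IEEEproof}
See Section \ref{subsec:jensen}.
\end{IEEEproof}

\emph{Proof of Theorem \ref{thm:outer}:} Lemma \ref{lem:equiv} gives $h_\emptyset(a_k)\le q_k$. Applying (\ref{eq:fano}), Lemma \ref{lem:jensen} and (\ref{eq:chain}) in turn, we obtain
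\begin{align*}
R_k-\epsilon_n&\le q_k-h_{\{k\}}(a_k)\le q_k-\E\big[h_{\{k\}}(C)\big]\\
&\le q_k-\E\big[\av{C}\,\Gamma_k(C)\big]+K\epsilon_n/q_{\min}.
\end{align*}
Letting $n\to\infty$ proves the theorem.

\subsection{Proof of Lemma \ref{lem:chain}}\label{subsec:chain}

Condition on the messages and on $F^n$. Then $X^n$ is fixed, and the $S_i(t)$ are independent Bernoulli variables with means $a_i(F(t))$. Hence $(W_i,F^n,Y_{[a_i]}^n)$ has the same distribution as $(W_i,F^n,Y_i^n)$.

If $c\ge a_i$, then $Y_{[a_i]}^n$ is a function of $(Y_{[c]}^n,F^n,U^n)$. Since $W_i$ is independent of $(W_B,F^n,U^n)$,
\begin{align*}
n\big(h_B(c)-h_{B\cup\{i\}}(c)\big)&=I\big(W_i;Y_{[c]}^n\,\big|\,W_B,F^n,U^n\big)\\
&\ge H(W_i)-H\big(W_i\,\big|\,Y_{[a_i]}^n,F^n\big)\ \ge\ n(R_i-\epsilon_n).
\end{align*}
This is (\ref{eq:fano}).

Now let $c$ be arbitrary and $i\notin B$. By Lemma \ref{lem:equiv} and (\ref{eq:fano}), and since $\av{c\vee a_i}\ge q_{\min}$,
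\[
g_B(c)\ge g_B(c\vee a_i)\ge\frac{R_i}{\av{c\vee a_i}}-\frac{\epsilon_n}{q_{\min}}+g_{B\cup\{i\}}(c\vee a_i).
\]
Start from $B=\{k\}$ and apply this inequality with $i=\pi(1),\dots,\pi(K-1)$. The final term is nonnegative, so $g_{\{k\}}(c)\ge\Gamma_k(c)-K\epsilon_n/q_{\min}$. Multiplying by $\av{c}\le1$ gives (\ref{eq:chain}).

\subsection{Proof of Lemma \ref{lem:jensen}}\label{subsec:jensen}

Fix a feedback sequence $f^n$. For $A\subseteq\{1,\dots,n\}$ and $p\in[0,1]^n$, define
\begin{align*}
\psi(A)&=H\big((X(t))_{t\in A}\,\big|\,W_B,F^n=f^n\big),\\
\Psi_{f^n}(p)&=\sum_A\psi(A)\prod_{t\in A}p_t\prod_{t\notin A}(1-p_t).
\end{align*}
The sequence $U^n$ is independent of $(W_B,F^n,X^n)$. Hence
\begin{equation}\label{eq:multi}
h_B(c)=\frac1n\sum_{f^n}\Pr(F^n=f^n)\,\Psi_{f^n}\big(c(f(1)),\dots,c(f(n))\big).
\end{equation}
In particular, $h_B$ is a polynomial in the values of $c$.

The function $\Psi_{f^n}$ is affine in each coordinate. For $s\ne t$, the mixed derivative $\partial_s\partial_t\Psi_{f^n}(p)$ is an average, over sets $A$ containing neither $s$ nor $t$, of
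\[
\psi(A\cup\{s,t\})-\psi(A\cup\{s\})-\psi(A\cup\{t\})+\psi(A).
\]
This is the negative of a conditional mutual information. Thus every entry of the Hessian of $\Psi_{f^n}$ is nonpositive. It follows that $\Psi_{f^n}$ is concave on any segment whose direction has all its entries of one sign.

By (\ref{eq:multi}), $h_B$ is therefore concave on the segment joining $a$ to any comparable profile $c$, so that
\[
h_B(c)\le h_B(a)+\nabla h_B(a)\cdot(c-a).
\]
Substitute $c=C$ and take expectations. The linear term vanishes, and the lemma follows.

\section{Proof of Theorem \ref{thm:dich}}\label{sec:p2}

If every receiver's feedback is perfect, then $F$ determines $S$, and $\mathcal{C}=\Cp$. For the rest of the proof, we assume without loss of generality that the feedback of receiver 3 is not perfect. Consider the two orderings
\[
\sigma=(3,1,2,4,\dots,K),\qquad \sigma'=(3,2,1,4,\dots,K).
\]
The first of the following lemmas shows that their permutation bounds cannot be met simultaneously. The second shows that they can be met with perfect feedback.

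\begin{lemma}\label{lem:notboth}
If $R_1,R_2>0$ and (\ref{eq:perm}) holds with equality for both $\sigma$ and $\sigma'$, then $R\notin\mathcal{C}$.
\end{lemma}
\begin{IEEEproof}
See Section \ref{subsec:notboth}.
\end{IEEEproof}

\begin{lemma}\label{lem:point}
There is a tuple $R\in\Cp$, the same for all packet lengths, such that $R_1,R_2>0$ and (\ref{eq:perm}) holds with equality for both $\sigma$ and $\sigma'$.
\end{lemma}
\begin{IEEEproof}
See Section \ref{subsec:point}.
\end{IEEEproof}

Part (a) follows from the two lemmas.

For part (b), average (\ref{eq:perm}) over all $K!$ orderings. This gives
\[
\sum_{i=1}^K R_i\le K\Big/\sum_{m=1}^K\frac{1}{1-\delta^m},
\]
with equality only if every inequality (\ref{eq:perm}) is tight. In that case, comparing two orderings that differ by an exchange of their first two entries shows that all the rates are equal, and hence positive. Lemma \ref{lem:notboth} excludes this tuple. Since $\mathcal{C}$ is compact, the sum capacity is strictly smaller.

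\subsection{Proof of Lemma \ref{lem:notboth}}\label{subsec:notboth}

Let $\gamma=1-R_3/q_3$. By hypothesis,
\begin{equation}\label{eq:gamma}
\gamma=\frac{R_1}{q_{13}}+\frac{R_2}{q_{123}}+\rho=\frac{R_2}{q_{23}}+\frac{R_1}{q_{123}}+\rho,\qquad \rho=\sum_{m=4}^K\frac{R_m}{q_{\{1,\dots,m\}}}.
\end{equation}
By Theorem \ref{thm:outer} with $k=3$, it suffices to find an admissible $C$ for which
\begin{equation}\label{eq:goal}
\E\big[\av{C}\,\Gamma_3(C)\big]>q_3\gamma .
\end{equation}

Since the erasures are independent and the feedback is separate, the states remain independent given $F$. Also, $a_3(F)$ is a function of $(V,F_3)$, which is independent of $(S_1,S_2)$. The event $\{0<a_3(F)<1,\ S_1=0,\ S_2=1\}$ therefore has positive probability. So there is an $f\in\mathcal{F}$ with
\[
0<a_3(f)<1,\qquad a_1(f)<1,\qquad a_2(f)>0 .
\]
We distinguish two cases.

\emph{\underline{Case A:} $a_1(f)>0$ or $a_2(f)<1$.} Then $0<a_i(f)<1$ for some $i\in\{1,2\}$, and
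\[
\max\{a_i(f),a_3(f)\}<1-(1-a_i(f))(1-a_3(f))=\Pr(S_i=1\text{ or }S_3=1\mid F=f).
\]
Hence $\av{a_3\vee a_i}<q_{i3}$. In (\ref{eq:Gamma}), take the ordering that begins with $i$, continues with the other element of $\{1,2\}$, and ends with $4,\dots,K$. By (\ref{eq:union}), (\ref{eq:gamma}) and $R_i>0$, we get $\Gamma_3(a_3)>\gamma$. Thus (\ref{eq:goal}) holds with $C=a_3$.

\emph{\underline{Case B:} $a_1(f)=0$ and $a_2(f)=1$.} Let $\theta=a_3(f)$. Let $b$ and $z$ be the profiles that agree with $a_3$ except at $f$, where $b(f)=1$ and $z(f)=0$. Let $C=b$ with probability $\theta$, and $C=z$ otherwise. Then $z\le a_3\le b$ and $\E[C]=a_3$, so $C$ is admissible.

Since $a_2(f)=1$, we have $b\vee a_2=a_3\vee a_2$. The ordering $(2,1,4,\dots,K)$, together with (\ref{eq:union}) and (\ref{eq:gamma}), gives $\Gamma_3(b)\ge\gamma$.

Since $a_1(f)=0$, we have
\[
\av{z\vee a_1}=\av{a_3\vee a_1}-\theta\Pr(F=f)<q_{13}.
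\]
As $z\le a_3$ and $R_1>0$, the ordering $(1,2,4,\dots,K)$ gives $\Gamma_3(z)>\gamma$.

Finally, $F=f$ implies $S_2=1$, so
\[
\av{z}=\Pr(S_3=1,F\ne f)\ge\Pr(S_3=1,S_2=0)>0 .
\]
Consequently,
\[
\E\big[\av{C}\,\Gamma_3(C)\big]>\gamma\big(\theta\av{b}+(1-\theta)\av{z}\big)=q_3\gamma,
\]
which is (\ref{eq:goal}).

\subsection{Proof of Lemma \ref{lem:point}}\label{subsec:point}

For long packets, the lemma follows from the three-user result of \cite{Wang,GGT}. We give a direct scheme that works for every $\ell$. It reuses overheard sums, as in the code alignment of \cite{Wang}.

For a small $\eta>0$, set $R_m=0$ for $m\geq4$, and define $R_1,R_2,R_3$ by
\[
R_1\Big(\frac1{q_{13}}-\frac1{q_{123}}\Big)=R_2\Big(\frac1{q_{23}}-\frac1{q_{123}}\Big)=\eta,\qquad
\frac{R_3}{q_3}=1-\frac{R_1+R_2}{q_{123}}-\eta .
\]
Then $R_1,R_2>0$, and (\ref{eq:perm}) is tight for $\sigma$ and $\sigma'$. User $i$ is to receive $nR_i$ packets. All the counts below hold up to $o(n)$ with probability tending to one, by the law of large numbers.

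\emph{\underline{Phase 1:}} Each packet of users 1 and 2 is repeated until at least one of receivers 1, 2, 3 has it. This takes $n(R_1+R_2)/q_{123}$ slots.

A packet of user 1 that receiver 1 has missed is placed in a queue $\mathcal{B}_1$ if receiver 3 has it. Otherwise only receiver 2 has it, and it is placed in a queue $\mathcal{A}_1$. The queues $\mathcal{A}_2$ and $\mathcal{B}_2$ are defined symmetrically. We have
\[
|\mathcal{A}_1|=nR_1\frac{q_{123}-q_{13}}{q_{123}}=n\eta\,q_{13},\qquad |\mathcal{A}_2|=n\eta\,q_{23}.
\]

\emph{\underline{Phase 2:}} The transmitter sends the sum of the heads of $\mathcal{A}_1$ and $\mathcal{A}_2$, with an empty queue contributing zero. For $i\in\{1,2\}$, the head of $\mathcal{A}_i$ is removed if receiver $i$ or receiver 3 gets the sum.

If receiver $i$ gets it, that receiver subtracts the other summand, which it knows, and recovers its packet. If receiver 3 gets it and receiver $i$ does not, the sum itself is placed in $\mathcal{B}_i$. Both $\mathcal{A}_1$ and $\mathcal A_2$ are emptied in $n\eta$ slots. At this point, every element of $\mathcal{B}_i$ is known to receiver 3, and delivering $\mathcal{B}_i$ to receiver $i$ completes its message.

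\emph{\underline{Phase 3:}} Let $N=\lceil 2n(R_1/q_1+R_2/q_2)\rceil$. This phase has three steps.
\begin{enumerate}
\item In each slot, send a packet of user 3 that receiver 3 lacks and that is not yet in a pool $\mathcal{P}$. If receiver 3 misses it and both other receivers get it, move it to $\mathcal{P}$. Stop when $|\mathcal{P}|=N$. This takes $N/(\delta_3q_1q_2)=O(\eta n)$ slots. Since $R_3\to q_3$ as $\eta\to0$, user 3 has enough packets for this step when $\eta$ is small.
\item For $i=1$ and then $i=2$, send the sum of the heads of $\mathcal{B}_i$ and $\mathcal{P}$ until $\mathcal{B}_i$ is empty. Receiver $i$ knows the second summand, and receiver 3 knows the first. Each head is removed when its own receiver gets the sum. Since $|\mathcal{B}_i|\le nR_i$, this step takes at most $N/2$ slots, so the pool does not run out.
\item Repeat each remaining packet of user 3 until receiver 3 gets it.
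\end{enumerate}
Every slot of this phase that reaches receiver 3 gives it a new packet. The phase therefore lasts $nR_3/q_3$ slots.

The three phases together take $n+o(n)$ slots, which proves that $R\in\Cp$.

\subsection{Proof of Corollary \ref{cor:gap}}\label{subsec:cor}

Let receiver 3 be the silent one and put $q=1-\delta$, so that $a_3\equiv q$. Suppose $(r,\dots,r)\in\mathcal{C}$ with $r>0$, and let $\gamma=r\sum_{m=2}^K(1-\delta^m)^{-1}$.

Let $D\subset\mathcal F$ be the set of feedback symbols with $S_1=0$ and $S_2=1$. It has probability $q\delta$. Let $b$ and $z$ equal $q$ outside $D$, and let $b=1$ and $z=0$ on $D$. Take $C=b$ with probability $q$, and $C=z$ with probability $\delta$.

As in Case B above, $\Gamma_3(b)\ge\gamma$. Next, $\av{z}=q(1-q\delta)$ and $\av{z\vee a_1}=q(1+\delta^2)$. The ordering $(1,2,4,\dots,K)$ therefore gives
\[
\Gamma_3(z)\ge\gamma+\frac{r}{q(1+\delta^2)}-\frac{r}{1-\delta^2}=\gamma+\frac{r\delta}{(1+\delta)(1+\delta^2)} .
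\]
By Theorem \ref{thm:outer},
\[
r+q\gamma+\delta\, q(1-q\delta)\,\frac{r\delta}{(1+\delta)(1+\delta^2)}\le q .
\]
Dividing by $qr$ and using $1-q\delta=1-\delta+\delta^2$ proves the corollary.

\section{Proof of Theorem \ref{thm:second}}\label{sec:p3}

We first merge the silent receivers. They have the same profile, so their outputs have the same joint distribution with the messages and $F^n$. Any one of them can therefore run the decoders of all the others, with the same error probabilities. Conversely, a code with which one of them decodes all their messages serves each of them. We may thus assume that there is a single silent receiver, labeled $0$, with rate $R_0$ and profile $a_0\equiv q_0$.

\emph{Notation:} Let $[L]=\{1,\dots,L\}$. For $J\subseteq[L]$, let
\[
P_J=\prod_{j\in J}\delta_j\prod_{j\in[L]\setminus J}q_j
\]
be the probability that $J$ is exactly the set of reporting receivers that miss a given slot. We write $P_j$ for $P_{\{j\}}$.

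\subsection{The Converse}

For $m\in[L]$ and $i\ne m$, apply (\ref{eq:perm}) with an ordering that begins with $m,i$, and bound the later denominators by one. This gives
\[
T(R)\ge1+\frac{\delta_mR_m}{1-\delta_m}+\frac{\delta_m\delta_iR_i}{1-\delta_m\delta_i}.
\]
Maximizing over $i$ yields $T(R)\ge1+\Lambda_m$.

The term $\Lambda_0$ requires a random profile. For $j\in[L]$, let $f_j$ be the feedback symbol that says that only $j$, among the reporting receivers, has missed the slot. Define the following profiles:
\begin{itemize}
\item $z_j$ equals $0$ at $f_j$ and $q_0$ elsewhere;
\item $b$ equals $1$ at $f_1,\dots,f_L$ and $q_0$ elsewhere.
\end{itemize}
Put $\mu=\delta_0/(q_0+L\delta_0)$. Let $C=z_j$ with probability $\mu$ for each $j$, and let $C=b$ with probability $1-L\mu$. Each of these profiles is comparable with $a_0$. Since $\mu q_0=(1-L\mu)\delta_0$, we also have $\E[C]=a_0$.

Every denominator in (\ref{eq:Gamma}) is at most one, so $\Gamma_0(c)\ge\sum_{i=1}^LR_i$ for every $c$. Moreover, $z_j\vee a_j$ vanishes at $f_j$, so $\av{z_j\vee a_j}\le1-P_j$. An ordering that begins with $j$ then gives
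\[
\Gamma_0(z_j)\ge\sum_{i=1}^LR_i+\frac{P_j}{1-P_j}R_j .
\]
Since $\av{z_j}=q_0(1-P_j)$ and $\E\av{C}=q_0$, Theorem \ref{thm:outer} shows that every tuple in $\mathcal{C}$ satisfies
\begin{equation}\label{eq:silent}
\frac{R_0}{q_0}+\sum_{j=1}^L(1+\mu P_j)R_j\le1 .
\end{equation}
Hence $T(R)$ is at least the left side of (\ref{eq:silent}). Now $1/q_0\ge1+\delta_0+\delta_0^2$ and $\mu P_j=\delta_0\delta_j+O(\delta^3)$. Therefore $T(R)\ge1+\Lambda_0-O(\delta^3)$.

\subsection{The Achievability Scheme}

User $i$ is to receive $nR_i$ packets. As before, the counts hold up to $o(n)$ with probability tending to one. Packets are grouped by the set of receivers that have overheard them, as in \cite{Wang,GGT}, but only the reporting receivers are used to form the groups.

\emph{\underline{Phase 1:}} Every packet is sent once, uncoded. This takes $n\sum_{i=0}^L R_i$ slots. For each $J\subseteq[L]$, form a group $\mathcal{G}_J$ that consists of
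\begin{itemize}
\item the packets of user $0$ that were missed by exactly the reporting receivers in $J$, and
\item for each $i\in[L]\setminus J$, the packets of user $i$ that were missed by exactly the reporting receivers in $J\cup\{i\}$.
\end{itemize}
All terminals know the groups. Every packet of user $0$ lies in a group, and so does every undelivered packet of a reporting user. It is therefore enough that $\mathcal{G}_J$ be decoded by receiver $0$ and by the receivers in $[L]\setminus J$.

A receiver $i\in[L]\setminus J$ already has all of $\mathcal{G}_J$ except its own $nR_iP_{J\cup\{i\}}$ packets. The erasures of receiver $0$ are independent of the grouping, so it lacks a fraction $\delta_0$ of $\mathcal{G}_J$.

\emph{\underline{Phase 2:}} Fix $\epsilon>0$. For each $J$, the transmitter sends $n(\tau_J+\epsilon)$ independent, uniformly random binary linear combinations of the packets in $\mathcal{G}_J$, where
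\[
\tau_J=\max\Bigg\{\frac{\delta_0}{q_0}\Big(R_0P_J+\sum_{i\in[L]\setminus J}R_iP_{J\cup\{i\}}\Big),\ \ \max_{i\in[L]\setminus J}\frac{R_iP_{J\cup\{i\}}}{q_i}\Bigg\}.
\]
The inner maximum is omitted when $J=[L]$. The coefficients are known to all terminals.

Each receiver that must decode $\mathcal{G}_J$ gets at least $n\epsilon q_{\min}/2$ more equations than it has unknown packets. A uniformly random binary matrix with $u+v$ rows and $u$ columns has rank $u$ with probability at least $1-2^{-v}$. Hence all the receivers decode with probability tending to one. Fixing a good choice of the coefficients and letting $\epsilon\to0$, we obtain
\begin{equation}\label{eq:ach}
T(R)\le\sum_{i=0}^LR_i+\sum_{J\subseteq[L]}\tau_J .
\end{equation}

\subsection{Evaluation of the Scheme}

Let $\sum_{i=0}^L R_i=1$, and write $x_i=\delta_iR_i$ for $0\le i\le L$. Since $\tau_J=O(\delta^{|J|+1})$, the sets with $|J|\ge2$ contribute $O(\delta^3)$ to (\ref{eq:ach}). For the singletons,
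\begin{equation}\label{eq:single}
\tau_{\{j\}}=\delta_j\max_{0\le i\le L,\ i\ne j}x_i+O(\delta^3).
\end{equation}
For the empty set, $\tau_\emptyset=\max_{0\le i\le L}u_i$, where $u_i$ is the term of receiver $i$ in the definition of $\tau_\emptyset$. Expanding these terms gives
\begin{align*}
u_0&=x_0\Big(1+\delta_0-\sum_{j\in[L]}\delta_j\Big)+\delta_0\sum_{i=1}^Lx_i+O(\delta^3),\\
u_i&=x_i\Big(1+\delta_i-\sum_{j\in[L]\setminus\{i\}}\delta_j\Big)+O(\delta^3),\qquad i\in[L].
\end{align*}

Let $m$ be an index with $u_m=\tau_\emptyset$. Since $u_i=x_i+O(\delta^2)$ for all $i$, we have $x_m\ge\max_ix_i-O(\delta^2)$. By (\ref{eq:single}), it follows that
\[
\tau_{\{j\}}=\delta_jx_m+O(\delta^3)\qquad\text{for every } j\in[L]\setminus\{m\}.
\]
These terms cancel the negative terms in $u_m$. Two cases remain.

\underline{1) $m=0$:} Here
\[
\sum_J\tau_J=x_0(1+\delta_0)+\delta_0\sum_{i=1}^Lx_i+O(\delta^3)=\Lambda_0+O(\delta^3).
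\]

\underline{2) $m\in[L]$:} Using (\ref{eq:single}) for $j=m$ as well,
\[
\sum_J\tau_J=x_m(1+\delta_m)+\delta_m\max_{i\ne m}x_i+O(\delta^3)=\Lambda_m+O(\delta^3).
\]

In both cases, (\ref{eq:ach}) matches the converse up to $O(\delta^3)$, and Theorem \ref{thm:second} follows.

\section{Conclusion}\label{sec:concl}

An outer bound was derived for the $K$-user broadcast erasure channel with arbitrary memoryless state feedback. For independent erasures and separate feedback, it shows that a receiver can be excused from reporting only in the two-user channel: with three or more users, every imperfection of the feedback costs capacity. For channels with perfectly reporting receivers and identical silent receivers, the capacity region was determined up to third-order terms in the erasure probabilities. The exact region at fixed erasure probabilities is not determined here. The results also do not cover receivers that encode their reports across several slots.

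\end{document}
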